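# WKB asymptotics for perturbed periodic Schrödinger operators without multilinear expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Christ–Kiselev and Liu: a periodic Schrödinger operator perturbed by $V\in\ell^p(L^1)$, $1\le p<2$, has WKB solutions for almost every energy in the bands and keeps its absolutely continuous spectrum. An elementary a priori estimate for linear systems replaces the multilinear theory, and the only harmonic analysis left is one $L^2$ inequality. The complete proof is in Sections 2–4. The remaining sections recover Liu's two companion theorems and give a logarithmic endpoint result.

## 1. Introduction

Let $V_0$ and $V$ be real and integrable on bounded subintervals of $[0,\infty)$, with $V_0$ of period 1. Put $H_0=-d^2/dx^2+V_0$ and $H=H_0+V$ on $L^2(0,\infty)$, with any self-adjoint boundary condition at $0$. Let $S$ be the union of the open spectral bands of $H_0$, and let $\varphi(x,E)$ be a Floquet solution for $E\in S$. We study

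$$-u''+(V_0+V)u=Eu. \tag{1}$$

Throughout, $\|f\|_p$ denotes the $\ell^p(L^1)$ norm:

$$\|f\|_p=\Big(\sum_{j\ge0}f_j^{\,p}\Big)^{1/p},\qquad f_j=\int_j^{j+1}|f|.$$

We also write $v_j=\int_j^{j+1}|V|$.

**Theorem 1** (Liu [L, Theorem 1.1]). *Let $\|V\|_p<\infty$ for some $1\le p<2$. Then $S$ is an essential support of the absolutely continuous spectrum of $H$. For almost every $E\in S$, equation (1) has a solution with*

$$u(x,E)=\varphi(x,E)\exp\Big(\frac{i}{2\operatorname{Im}(\varphi\overline{\varphi}')}\int_0^xV(t)|\varphi(t,E)|^2dt\Big)(1+o(1)),\qquad x\to\infty. \tag{2}$$

### Previous proofs

For $V_0=0$ the theorem is due to Christ and Kiselev [CK2, CK3], following results for power decay in [CK1, R]. Their proof, and Liu's refinement, expand the solution in an infinite series of multilinear integrals. This requires:

- an $L^{p'}$ estimate obtained by interpolation;
- a bound for the maximal $n$-linear operator with a gain of $1/\sqrt{n!}$;
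- existence of the improper iterated integrals;
- a verification that the series solves the equation.

Liu's second proof avoids the linear maximal operator but keeps these four steps. The extension by Lukić and Wang [LW] uses the same machinery.

There are two other routes for Dirac systems and their discrete analogues. Oberlin, Seeger, Tao, Thiele and Wright [OSTTW, Appendices B and C] prove a variation-norm Menshov–Paley–Zygmund theorem. They then transfer $r$-variation bounds from a Lie algebra to its group by induction on scales; see also [O].

The other route uses exact orthogonality relations, such as those of Krein systems and of polynomials on the unit circle [DM, D]. Exact orthogonality also underlies Suragan's sharp nonlinear Hausdorff–Young inequality [S]. I know no version of these relations for system (4) below, whose amplitude and WKB phase depend on the energy.

### What is new

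We estimate the solution of the initial value problem directly, by an absorption argument (Lemma 1). The proof uses no multilinear operators, maximal theorems, $r$-variation estimates or interpolation.

The change of variables, the $L^2$ inequality and the bisection by mass come from Christ and Kiselev, and are proved again here. Lemma 1 combines the identity behind Young's integral [Y] with the binary decomposition of Menshov and Rademacher. It is an elementary relative of the Besov-space theory of Young equations [FS]. The contribution is its short proof and the observation that it reduces Theorem 1 to the $L^2$ inequality.

Sections 5–7, which are not needed for Theorem 1, prove the following. Here $p'=p/(p-1)$.

**Theorem 2** ([L, Theorem 1.2]; [CK4] for $V_0=0$). *Let $1<p\le2$, $\gamma>0$, $\gamma p'\le1$ and $\|x^\gamma V\|_p<\infty$. Then (1) has a solution satisfying (2) for all $E\in S$ outside a set of Hausdorff dimension at most $1-\gamma p'$.*

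**Theorem 3** ([L, Theorem 1.5]; [K] for $V_0=0$). *If $|V(x)|\le C/(1+x)$, then $H$ has no singular continuous spectrum.*

**Theorem 4.** *The conclusions of Theorem 1 also hold if $\|\log(2+x)V\|_2<\infty$.*

I have not found Theorem 4 in the literature in this setting; compare [DM] for Krein systems. For Dirac systems, almost everywhere convergence can fail if the logarithm is dropped [D].

### Standard facts

The proof of Theorem 1 uses three classical facts. The last two serve only to pass from solutions to the spectrum.

**(F) Floquet theory** [W]. On each open band, $\varphi=e^{ik(E)x}P(x,E)$ with $P$ of period 1 in $x$. The function $k$ is smooth, $0<|k|<\pi$ and $k'\ne0$. The function $P$ and all its $E$-derivatives are jointly continuous. The solutions $\varphi,\overline\varphi$ are linearly independent. The set $\overline S\setminus S$ is countable, and $\sigma_{\rm ess}(H_0)=\overline S$.

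**(W) Weyl's theorem.** If $v_j\to0$, then $\sigma_{\rm ess}(H)=\sigma_{\rm ess}(H_0)$. Indeed, $V$ is relatively form compact, because $\int_n^\infty|V||f|^2\le2\sup_{j\ge n}v_j\,\|f\|_{H^1}^2$ and $H^1(0,n)$ embeds compactly in $C[0,n]$.

**(GP) Subordinacy** [GP]. A nonzero solution $u$ is *subordinate* if $\int_0^L|u|^2/\int_0^L|\tilde u|^2\to0$ for every solution $\tilde u$ independent of $u$. In the limit point case, the energies without a subordinate solution form an essential support of the absolutely continuous spectrum, for every boundary condition. The singular part of the spectral measure gives them no mass.

From now on $K$ is a compact subinterval of a band. Countably many such intervals cover $S$. Constants may depend on $K$, $V_0$, $V$ and the exponents.

## 2. Reduction to a first-order system

Assume $v_j\to0$, as holds in all four theorems. The existence of a solution (2) is unaffected by rescaling or conjugating $\varphi$. We may therefore normalize $2\operatorname{Im}(\varphi\overline\varphi')=1$, which preserves (F). In particular $\varphi$ never vanishes. Set

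$$\vartheta(x,E)=\int_0^xV|\varphi|^2dt,\qquad \psi=\varphi e^{i\vartheta}.$$

Then (2) reads $u=\psi(1+o(1))$.

Write $u=c_1\varphi+c_2\overline\varphi$ and $u'=c_1\varphi'+c_2\overline\varphi'$. Since $\varphi\overline\varphi'-\overline\varphi\varphi'=i$, equation (1) is equivalent to

$$c_1'=iV\big(|\varphi|^2c_1+\overline\varphi^{\,2}c_2\big),\qquad c_2'=-iV\big(\varphi^2c_1+|\varphi|^2c_2\big). \tag{3}$$

Put $Y=(y_1,y_2)=(e^{-i\vartheta}c_1,e^{i\vartheta}c_2)$. Then $u=y_1\psi+y_2\overline\psi$ and

$$Y'=AY,\qquad A=\begin{pmatrix}0&iV\overline\psi^{\,2}\\-iV\psi^2&0\end{pmatrix}. \tag{4}$$

By (3) and Gronwall's inequality, $(c_1,c_2)$ changes by $O(v_n)|Y(n)|$ on $[n,n+1]$. Also $\varphi(n+t)=e^{ikn}\varphi(t)$, and $\varphi,\overline\varphi$ are independent in $L^2(0,1)$. Hence, uniformly for $E\in K$,

$$C^{-1}|Y(n)|^2\le\int_n^{n+1}|u|^2\le C|Y(n)|^2\qquad(n\ge n_0). \tag{5}$$

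Call $E\in S$ **good** if every nonzero solution of (4) has a finite nonzero limit at infinity.

If $E$ is good, the linear map $Y(0)\mapsto Y(\infty)$ is injective, hence onto $\mathbb C^2$. The solution with limit $(1,0)$ gives (2). Moreover, (5) shows that $\int_0^L|u|^2$ is comparable to $L$ for every nonzero solution and all large $L$. So the equation is limit point, and no solution at $E$ is subordinate.

By (W), the absolutely continuous spectral measure gives no mass to $\mathbb R\setminus S$. In view of (GP), **Theorem 1 follows once almost every $E\in K$ is good.**

## 3. An a priori estimate

Let $A$ be any integrable matrix function on a compact interval $B=[a,b]$. We use the Euclidean and operator norms, and write $A_I=\int_IA$.

A *tree* on $B$ is a sequence of partitions $\mathcal D_0=\{B\},\mathcal D_1,\dots$, where $\mathcal D_{m+1}$ is obtained by cutting each $I\in\mathcal D_m$ into a left interval $I^-$ and a right interval $I^+$. The tree is *fine* if $\max_{I\in\mathcal D_m}\int_I\|A\|\to0$. Define

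$$\delta_m=\Big(\sum_{I\in\mathcal D_m}\|A_I\|^2\Big)^{1/2},\qquad \delta=\sum_{m\ge0}\delta_m.$$

**Lemma 1.** *If the tree is fine and $\delta\le1/4$, every solution of $Y'=AY$ satisfies*

$$\max_{x\in B}|Y(x)-Y(a)|\le2\delta\,|Y(a)|.$$

*Proof.* For $I=[s,t]$ put

$$Y_I=Y(t)-Y(s),\qquad R_I=Y_I-A_IY(s)=\int_IA(x)\big(Y(x)-Y(s)\big)dx.$$

Let

$$M=\max_B|Y|,\qquad d=\sup_m\Big(\sum_{I\in\mathcal D_m}|Y_I|^2\Big)^{1/2}.$$

Both are finite, since $Y$ is continuous and $d\le\int_B|Y'|$. By fineness, the largest oscillation $\omega_m$ of $Y$ on an interval of $\mathcal D_m$ tends to zero.

The definition of $R_I$ gives

$$R_I=R_{I^-}+R_{I^+}+A_{I^+}Y_{I^-}.$$

Iterate this identity. Since $\sum_{J\in\mathcal D_m}|R_J|\le\omega_m\int_B\|A\|\to0$, we get $|R_I|\le\sum_{J\subseteq I}\|A_{J^+}\|\,|Y_{J^-}|$, the sum running over tree intervals. So for any family $\mathcal F$ of non-overlapping tree intervals, Cauchy–Schwarz in each generation gives

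$$\sum_{I\in\mathcal F}|R_I|\le\sum_{m\ge0}\sum_{J\in\mathcal D_m}\|A_{J^+}\|\,|Y_{J^-}|\le\delta d. \tag{6}$$

We combine (6) with $|Y_I|\le M\|A_I\|+|R_I|$ for two choices of $\mathcal F$.

First take $\mathcal F=\mathcal D_m$. The triangle inequality in $\ell^2$ gives $(\sum_{I\in\mathcal D_m}|Y_I|^2)^{1/2}\le\delta_mM+\delta d$. Hence

$$d\le\delta(M+d). \tag{7}$$

Next let $x$ be the right endpoint of the $j$-th interval of $\mathcal D_m$. The binary expansion of $j$ splits $[a,x]$ into tree intervals, at most one from each generation. Taking these as $\mathcal F$ gives

$$|Y(x)-Y(a)|\le\delta(M+d). \tag{8}$$

Since $\omega_m\to0$, inequality (8) holds for every $x\in B$.

By (7) and (8), $M+d\le|Y(a)|+2\delta(M+d)$. Thus $M+d\le2|Y(a)|$, and (8) proves the lemma. ∎

## 4. Proof of Theorem 1

For integrable $f$ of compact support in $[0,\infty)$, define

$$Tf(E)=\int f(x)\psi(x,E)^2dx.$$

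For system (4) we have $\|A_I\|=|T(V1_I)(E)|$.

**Lemma 2.** *If $\|V\|_2<\infty$, then $\|Tf\|_{L^2(K)}\le C\|f\|_2$.*

*Proof.* Take a smooth $\xi\ge0$ with compact support in the band and $\xi=1$ on $K$. Then

$$\int_K|Tf|^2\le\int\xi\,|Tf|^2=\iint f(x)\overline{f(y)}\,G(x,y)\,dx\,dy,$$

where, for $x\neq y$,

$$G(x,y)=\int\xi(E)P(x,E)^2\,\overline{P(y,E)}^{\,2}e^{2i(x-y)\kappa(E)}dE,\qquad \kappa=k+\frac1{x-y}\int_y^xV|P|^2dt.$$

By Cauchy–Schwarz, the integral of $|V|$ between $y$ and $x$ is at most $(|x-y|+2)^{1/2}\|V\|_2$. Hence $\kappa\to k$ in $C^3$ on the support of $\xi$, uniformly as $|x-y|\to\infty$.

For large $|x-y|$, therefore, $|\kappa'|$ is bounded below and $\kappa'',\kappa'''$ are bounded. Two integrations by parts in $E$ give $|G|\le C|x-y|^{-2}$. Since $G$ is also bounded, and $2f_jf_l\le f_j^2+f_l^2$,

$$\int_K|Tf|^2\le C\sum_{j,l}\frac{f_jf_l}{1+|j-l|^2}\le C\sum_jf_j^2.\qquad∎$$

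**The tree.** Let $B$ be a compact interval with integer endpoints. Let $\nu$ be the measure with density $v_j^{p-1}|V|$ on $[j,j+1)$. Then $\|V1_I\|_p^p\le\nu(I)$ for every interval $I$, with equality for $I=B$.

Build a tree on $B$ by cutting each interval into two parts of equal $\nu$-measure, using the midpoint if the measure is zero. This tree does not depend on $E$, and

$$\|V1_I\|_p\le2^{-m/p}\|V1_B\|_p\qquad(I\in\mathcal D_m).$$

It is fine, because $\int_I\|A\|\le C|B|\,\|V1_I\|_p$.

By Lemma 2 and $\|\cdot\|_2\le\|\cdot\|_p$,

$$\int_K\delta_m^2\,dE=\sum_{I\in\mathcal D_m}\|T(V1_I)\|_{L^2(K)}^2\le C\,2^{m(1-2/p)}\|V1_B\|_p^2.$$

Since $p<2$, the square roots are summable in $m$. Writing $\delta(B,E)$ for the quantity $\delta$ of this tree, we obtain

$$\|\delta(B,\cdot)\|_{L^2(K)}\le C\|V1_B\|_p, \tag{9}$$

with $C$ independent of $B$.

**Conclusion.** Choose positive integers $x_1<x_2<\cdots$ with $\|V1_{[x_n,\infty)}\|_p\le2^{-n}$, and put $B_n=[x_n,x_{n+1}]$. By (9), for almost every $E\in K$,

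$$\sum_n\delta(B_n,E)<\infty. \tag{10}$$

Fix such an $E$ and a nonzero solution $Y$ of (4). It never vanishes, by uniqueness. Put $\varepsilon_n=2\delta(B_n,E)$, and choose $n_1$ with $\varepsilon_n\le1/2$ for $n\ge n_1$. For these $n$, Lemma 1 gives

$$|Y(x)-Y(x_n)|\le\varepsilon_n|Y(x_n)|\qquad(x\in B_n).$$

So $|Y(x_n)|$ stays between the two finite positive numbers $|Y(x_{n_1})|\prod_{j\ge n_1}(1\mp\varepsilon_j)$. The oscillations of $Y$ on the intervals $B_n$ are therefore summable, and $Y$ has a nonzero limit. Thus $E$ is good, and Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Fix $\beta\in(1-\gamma p',1)$. Choose $r\in(1,p)$ so close to $p$ that

$$\eta:=\gamma-\Big(\frac1r-\frac1p\Big)-\frac{1-\beta}{r'}>0.$$

Let $B_n=[N,2N]$ with $N=2^n$, and use the tree of Section 4 with exponent $r$. As before, (10) implies that $E$ is good. It suffices to show that the Borel set $Z\subset K$ where (10) fails has dimension at most $\beta$.

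Suppose not. Frostman's lemma [M, Theorem 8.8] gives a probability measure $\rho$ on $Z$ with $\rho(J)\le C|J|^\beta$ for all intervals $J$.

Let $f$ be supported in $B_n$, and put $g=Tf$. We have $\partial_E(\psi^2)=Nw\psi^2$, where

$$w=\frac2N\Big(\frac{\partial_EP}{P}+ik'x+i\partial_E\vartheta\Big).$$

For $x\le2N$, the function $w$ and its first two $E$-derivatives are bounded independently of $N$. The proof of Lemma 2, with $wP^2$ in place of $P^2$, gives $\|g'\|_{L^2(K)}\le CN\|f\|_2$.

Divide $K$ into $N$ equal intervals $J$. On each,

$$\sup_J|g|^2\le\frac2{|J|}\int_J|g|^2+2|J|\int_J|g'|^2.$$

Multiplying by $\rho(J)$ and summing gives

$$\|Tf\|_{L^2(\rho)}\le CN^{(1-\beta)/2}\|f\|_2.$$

Trivially, also $\|Tf\|_{L^2(\rho)}\le C\|f\|_1$.

Now let $\|f\|_r=1$ and $\lambda=N^{-(1-\beta)/r}$. The part of $f$ on unit intervals with $f_j>\lambda$ has $\|\cdot\|_1\le\lambda^{1-r}$. The rest has $\|\cdot\|_2\le\lambda^{1-r/2}$. The two bounds and homogeneity yield

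$$\|Tf\|_{L^2(\rho)}\le CN^{(1-\beta)/r'}\|f\|_r.$$

Use this in place of Lemma 2 in the proof of (9), and then apply Hölder's inequality:

$$\|\delta(B_n,\cdot)\|_{L^2(\rho)}\le CN^{(1-\beta)/r'}\|V1_{B_n}\|_r\le CN^{-\eta}.$$

So (10) holds $\rho$-almost everywhere, contradicting $\rho(Z)=1$. ∎

## 6. Proof of Theorem 3

We follow Kiselev's scheme [K], as Liu does, with two shortcuts. Summing over periods replaces the Fourier expansions of [L, Section 6]. Parseval's identity replaces the spectral analysis of truncated potentials in [L, Section 7].

For a real solution of (1) we have $Y=(y,\overline y)$. Let $\Omega_L$ be the set of $E\in K$ for which some real solution satisfies $|y(x)|>L^{1/10}|y(0)|$ at some $x\le L$.

**Step 1.** *There is an integer $q$ such that, for large $L$, the set $\Omega_L$ does not contain $q$ points with mutual distances at least $L^{-1/q}$.*

For a nonzero real solution, (4) gives

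$$(\log|y|)'=V\operatorname{Im}z,\qquad z=\psi^2y/\overline y=P^2e^{2ikx+i\Theta},$$

where $\Theta$ is real and $|\Theta'|\le C/(1+x)$.

Let $z_1,z_2$ correspond to energies with $|E_1-E_2|\ge L^{-1/q}$. Put $\tau=2(k(E_1)-k(E_2))$ and $b_n=e^{i(\Theta_1(n)-\Theta_2(n))}/(1+n)$. By periodicity of $P$,

$$\int_n^{n+1}\frac{z_1\overline{z_2}}{1+x}\,dx=W e^{i\tau n}b_n+O\big((1+n)^{-2}\big),$$

where $W$ is bounded and independent of $n$. Also $|b_{n+1}-b_n|\le C(1+n)^{-2}$.

By (F), $|1-e^{i\tau}|\ge c|E_1-E_2|$, so the partial sums of $e^{i\tau n}$ are $O(L^{1/q})$. Estimate trivially for $n\le L^{1/q}$ and sum by parts beyond. This gives, with $C$ independent of $q$,

$$\sup_X\Big|\int_0^X\frac{z_1\overline{z_2}}{1+x}\,dx\Big|\le C\Big(\frac{\log L}q+1\Big).$$

Suppose $\Omega_L$ contains $q$ separated points, with corresponding functions $z_j$ and positions $x_j\le L$. Put $h=\sum_jz_j1_{[0,x_j]}$. Cauchy–Schwarz gives

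$$\frac q{10}\log L\le\Big|\int_0^LVh\Big|\le C(\log L)^{1/2}\Big(\int_0^L\frac{|h|^2}{1+x}\Big)^{1/2}\le C(\log L)^{1/2}(q\log L+q^2)^{1/2}.$$

For $\log L\ge q$ this implies $q\le C\sqrt q$, which is false for large $q$.

**Step 2.** Let $u_E$ be the real solution with fixed unit initial data satisfying the boundary condition. Let $\mu$ be the spectral measure, so that $\int|\int fu_E\,dx|^2d\mu(E)=\int|f|^2$. Define the closed set

$$\Lambda(\varepsilon)=\{E\in K:\mu([E-\varepsilon,E+\varepsilon])\ge\varepsilon^{1/2}\}.$$

*For small $\varepsilon$ and $L=\varepsilon^{-3/4}$, we have $\Lambda(\varepsilon)\subset\Omega_L$.*

Let $E\in K\setminus\Omega_L$. Since $|Y|$ is comparable to $|(u,u')|$, the transfer matrices of (1) from $0$ to $x\le L$ are $O(L^{1/10})$. So are their inverses, because the determinant is 1. With norms taken in $L^2(0,L)$, (5) gives $\|u_E\|^2\ge cL^{4/5}$.

The variation-of-constants kernel at energy $E$ is $O(L^{1/5})$ on $[0,L]^2$. Hence, for $|\lambda-E|\le\varepsilon$,

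$$\|u_\lambda-u_E\|\le C\varepsilon L^{6/5}\|u_\lambda\|=C\varepsilon^{1/10}\|u_\lambda\|.$$

For small $\varepsilon$ it follows that $\int_0^Lu_Eu_\lambda\ge\frac12\|u_E\|^2$. Parseval's identity for $f=u_E1_{[0,L]}$ now gives

$$\mu([E-\varepsilon,E+\varepsilon])\le4\|u_E\|^{-2}\le C\varepsilon^{3/5}<\varepsilon^{1/2}.$$

**Step 3.** Put $Q=2q$. By Steps 1 and 2, for small $\varepsilon$ the set $\Lambda(\varepsilon)$ is covered by $Q$ intervals of length $\varepsilon^{1/Q}$. Write $\Lambda_m=\Lambda(\varepsilon^m)$ and $U_\varepsilon=\bigcup_{m\ge1}\Lambda_m$.

For $m\ge Q$ let $j=\lfloor m/Q\rfloor<m$. Each covering interval of $\Lambda_m$ has length at most $\varepsilon^j$. If it meets $K\setminus\Lambda_j$, its $\mu$-measure is at most $\varepsilon^{j/2}$. Thus $\mu(\Lambda_m\setminus\Lambda_j)\le Q\varepsilon^{j/2}$, and

$$\mu_{\rm sc}(U_\varepsilon)\le\sum_{m<Q}\mu_{\rm sc}(\Lambda_m)+Q^2\sum_{j\ge1}\varepsilon^{j/2}.$$

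Since $\mu_{\rm sc}$ has no atoms, the right side tends to zero with $\varepsilon$.

For $E\in K\setminus U_\varepsilon$ and $0<t\le\varepsilon$, we have $\mu([E-t,E+t])\le(t/\varepsilon)^{1/2}$. So the restriction of $\mu$ to $K\setminus U_\varepsilon$ vanishes on sets of dimension less than $1/2$.

Section 5, with $p=2$ and $\gamma\uparrow1/2$, shows that the energies in $K$ that are not good form a set of dimension zero. By (GP), this set carries $\mu_{\rm sc}|_K$. Hence $\mu_{\rm sc}(K)=\mu_{\rm sc}(U_\varepsilon)\to0$. Finally, $\mu_{\rm sc}(\mathbb R\setminus S)=0$ by (F) and (W). ∎

## 7. Proof of Theorem 4

The proof of Lemma 1 also gives $d\le2\delta|Y(a)|$, by (7). Taking $\mathcal F=\{B\}$ in (6), we get

$$|Y(b)-Y(a)|\le\big(\|A_B\|+2\delta^2\big)|Y(a)|. \tag{11}$$

For $n\ge1$ let $B_n=[2^n,2^{n+1}]$ and $s_n=\|V1_{B_n}\|_2$. The hypothesis gives $\sum n^2s_n^2<\infty$, and hence $\sum s_n<\infty$.

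Build a tree on $B_n$ by halving lengths for $n$ generations, and halving the measure $|V|dx$ afterwards. This tree is fine, and

$$\sum_{I\in\mathcal D_m}\|V1_I\|_2^2=\min(1,2^{n-m})\,s_n^2.$$

By Lemma 2, the $L^2(K)$ norms of $\delta(B_n,\cdot)$ and $\|A_{B_n}\|$ are at most $Cns_n$ and $Cs_n$, respectively. So for almost every $E\in K$,

$$\sum_n\big(\|A_{B_n}\|+2\delta(B_n,E)^2\big)<\infty.$$

Fix such an $E$ and a nonzero solution $Y$. By (11) and the product argument of Section 4, $Y(2^n)$ has a nonzero limit. Since $\delta(B_n,E)\to0$, Lemma 1 shows that $Y(x)$ has the same limit. Thus $E$ is good, and Section 2 completes the proof. ∎
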